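\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{On the size of $\T_1A+\dots+\T_kA$\\ for non-commuting operators}
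\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For real $d\times d$ matrices $L_1,\dots,L_k$, let $H$ be the infimum of $(\frac1d\sum_i\|PL_iQ\|_1)^d$ over $P,Q\in\SL_d(\R)$, where $\|\cdot\|_1$ is the trace norm. Using a coupling of rotated Brownian motions, we show that the measure of $L_1K+\dots+L_kK$ is at least $H$ times the measure of $K$ for every compact $K\subset\R^d$. For every tuple of matrices this is sharp up to the factor $\binom{d/2+k-1}{k-1}$, and a factor polynomial in $d$ cannot be avoided. We deduce the corresponding two-sided estimate for finite sets. It is exact for commuting operators, and for non-commuting ones it determines the $d$-th root of the optimal constant asymptotically whenever $k=o(d)$.
\end{abstract}

\section{Introduction}

Let $\T=(\T_1,\dots,\T_k)$, $k\ge2$, be a tuple of linear operators on a vector space. For a subset $A$ of the space write
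\[
\T(A)=\T_1A+\dots+\T_kA=\{\T_1a_1+\dots+\T_ka_k:\ a_1,\dots,a_k\in A\}.
\]
We ask how small $|\T(A)|/|A|$ can be for a large finite set $A$, and the same question for the Lebesgue measure $\mu$ of compact sets.

For commuting operators the answer is known. Bukh \cite{Bukh} found it for integer dilates, and Konyagin and \L aba \cite{KL} showed that $|A+\lambda A|/|A|\to\infty$ for transcendental $\lambda$. Krachun and Petrov \cite{KP} settled the case $\lambda=\sqrt2$, conjectured the constant for every algebraic $\lambda$, and proved the sharp inequality
\begin{equation}\label{eq:KP}
\mu(K+LK)\ge\prod_{j=1}^d(1+|\lambda_j|)\cdot\mu(K)
\end{equation}
for a real matrix $L$ with eigenvalues $\lambda_j$. Their conjecture was proved in \cite{KP2} for algebraic integers. Conlon and Lim \cite{CL2} proved it in full and extended it to any number of commuting operators.

Krachun and Petrov also asked for an analogue of \eqref{eq:KP}, and of their conjectures, for several operators. Non-commuting operators have no joint eigenvalues, so it is not clear in advance what the analogue should be. The general bounds in the literature are of Brunn--Minkowski type. Following \cite{CL1}, call a tuple $L=(L_1,\dots,L_k)$ of integer $d\times d$ matrices \emph{irreducible} if there are no non-trivial subspaces $U,U'\subset\Q^d$ of equal dimension with $L_iU\subset U'$ for all $i$. Call it \emph{coprime} if $|\det PQ|\ge1$ whenever $P,Q\in\GL_d(\Q)$ and all $PL_iQ$ are integral. A conjecture of Bukh, as corrected in \cite{CL1}, states that for such tuples
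\begin{equation}\label{eq:Bukh}
|L(A)|\ge\Bigl(\sum_i|\det L_i|^{1/d}\Bigr)^d|A|-o(|A|).
\end{equation}
It was proved in \cite{CL1} for $k=2$, in further cases in \cite{LJM}, and recently by Yan \cite{Yan} for all $k$, with the optimal error term. The constant in \eqref{eq:Bukh} depends only on the determinants, and it can be smaller than the true constant by an arbitrarily large factor.

We find a constant which is nearly optimal for every tuple. Let $\|M\|_1$ be the sum of the singular values of a matrix $M$. For real $d\times d$ matrices $L_1,\dots,L_k$ put
\begin{equation}\label{eq:H}
H(L)=\inf_{P,Q\in\GL_d(\R)}\frac1{|\det PQ|}\Bigl(\frac1d\sum_{i=1}^k\|PL_iQ\|_1\Bigr)^d .
\end{equation}
This quantity does not depend on the choice of a basis. Put also
\[
\beta(d,k)=\binom{d/2+k-1}{k-1}=\prod_{j=1}^{k-1}\Bigl(1+\frac d{2j}\Bigr),
\]
and let $c(L)$ be the infimum of $\mu(L(K))/\mu(K)$ over compact sets $K\subset\R^d$ of positive measure.

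\begin{theorem}\label{th:continuous}
For any real $d\times d$ matrices $L_1,\dots,L_k$,
\[
H(L)\le c(L)\le\beta(d,k)\,H(L).
\]
The upper bound holds already for the infimum over convex sets.
\end{theorem}

For $L=(\Id,L_2)$ the lower bound is \eqref{eq:KP}. The natural scale of these constants is exponential in $d$, while for fixed $k$ the factor $\beta(d,k)$ is polynomial in $d$ and does not depend on the matrices. In particular,
\[
c(L)^{1/d}=(1+o(1))\,H(L)^{1/d}\qquad\text{as }d\to\infty,\ k=o(d),
\]
uniformly in $L$. Like the product in \eqref{eq:KP}, the constant $H$ is multiplicative over the diagonal blocks of a block triangular tuple. We shall see that no multiplicative formula gives $c(L)$ exactly, and that $c(L)/H(L)$ can be as large as a constant times $\sqrt d$ already for $k=3$.

For finite sets an arithmetic factor appears. Let $V$ be a vector space over $\Q$, for example $\mathbb C^n$, and let $\T_1=\Id,\T_2,\dots,\T_k$ be $\Q$-linear operators on $V$. Call a non-zero subspace $W\subset V$ \emph{minimal} if it has finite dimension over $\Q$, is invariant under all $\T_i$, and contains no smaller non-zero invariant subspace. Let $\T|_W$ be the induced tuple on $W\otimes_\Q\R$, and define the \emph{height} of $W$ by
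\[
\hgt(W)=\Delta(W)\cdot H(\T|_W),\qquad \Delta(W)=\min_\Lambda\,[\T(\Lambda):\Lambda].
\]
Here $\Lambda$ runs over the lattices in $W$, that is, the subgroups generated by a basis of $W$.

\begin{theorem}\label{th:discrete}
Suppose that $\T_1=\Id$ and that $\T_2$ is injective. Let $m(N)$ be the minimum of $|\T(A)|$ over the sets $A\subset V$ of size $N$. Then
\[
\inf_W\hgt(W)\le\liminf_{N\to\infty}\frac{m(N)}N\le\limsup_{N\to\infty}\frac{m(N)}N\le\inf_W\beta(\dim W,k)\hgt(W),
\]
where $W$ runs over the minimal subspaces and $\inf\emptyset=\infty$. If the $\T_i$ commute, then $m(N)/N\to\inf_W\hgt(W)$.
\end{theorem}

\begin{corollary}\label{cor:Bukh}
Let $L_1,\dots,L_k$ be irreducible and coprime integer $d\times d$ matrices, at least two of which are non-singular. Then
\[
|L_1A+\dots+L_kA|\ge H(L)|A|-o(|A|)
\]
for finite $A\subset\Z^d$. No constant greater than $\beta(d,k)H(L)$ can replace $H(L)$.
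\end{corollary}

The constant $H(L)$ is never smaller than the one in \eqref{eq:Bukh}. For instance, for a positive integer $m$ and
\begin{equation}\label{eq:shears}
L_1=\Id,\qquad L_2=\begin{pmatrix}1&m\\0&1\end{pmatrix},\qquad L_3=\begin{pmatrix}1&0\\-m&1\end{pmatrix},
\end{equation}
the constant in \eqref{eq:Bukh} is $9$, whereas $H(L)=(1+\sqrt{m^2+4})^2$ is within a factor $3$ of the truth. We do not find the exact constant for a general non-commuting tuple of fixed dimension, and we make no attempt to bound the error term.

In Section \ref{sec:balanced} we bring the matrices to a convenient position, in the spirit of the operator scaling of Gurvits \cite{Gurvits}. Section \ref{sec:continuous} proves Theorem \ref{th:continuous}. The lower bound there adapts Lehec's stochastic proof \cite{Lehec} of Barthe's reverse Brascamp--Lieb inequality \cite{Barthe}. The forward--reverse Brascamp--Lieb inequalities and Gaussian comparisons of \cite{CourtadeLiu,AC} are also related. Applied directly to a single sum, these let the summands have unrelated shapes, and our gain comes from using that all the summands are images of one set. Sections \ref{sec:groups}--\ref{sec:freiman} deduce Theorem \ref{th:discrete}. The plan of passing from a continuous inequality to finite sets through Freiman's theorem is that of \cite{KP2,CL2}, and the treatment of residue classes by cyclic shifts is due to Yan \cite{Yan}. Section \ref{sec:constant} contains the properties of $H$, the example with a gap of order $\sqrt d$, and a conjecture.

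\section{Reduction to balanced matrices}\label{sec:balanced}

Write the polar decompositions of the matrices as
\[
L_i=R_iU_i=U_iS_i,\qquad R_i=(L_iL_i^{\top})^{1/2},\quad S_i=(L_i^{\top}L_i)^{1/2},
\]
with $U_i$ orthogonal. Then $\tr R_i=\tr S_i=\|L_i\|_1$. Since $\langle w,L_iv\rangle=\langle R_i^{1/2}w,R_i^{1/2}U_iv\rangle$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Bigl\langle w,\sum_iL_iv_i\Bigr\rangle^2\le\sum_i\langle R_iw,w\rangle\cdot\sum_i\langle S_iv_i,v_i\rangle
\end{equation}
for all vectors $w,v_i\in\R^d$. Both bounds in Theorem \ref{th:continuous} will come from \eqref{eq:CS}.

\begin{definition}
A tuple $L$ is \emph{balanced} if $\sum_iR_i=\sum_iS_i=\Id$.
\end{definition}

Let $L^\eps$ be the tuple obtained by appending to $L$ the $d^2$ matrices $\eps e_ae_b^{\top}$, where $e_1,\dots,e_d$ is the standard basis.

\begin{lemma}\label{lm:scaling}
For every $\eps>0$ there are $P,Q\in\SL_d(\R)$ and $\rho>0$ such that $\rho^d\ge H(L)$ and the tuple $(\rho^{-1}PL_i^\eps Q)_i$ is balanced.
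\end{lemma}

\begin{proof}
We have $\sum_{a,b}\|Pe_ae_b^{\top}Q\|_1=\sum_a|Pe_a|\cdot\sum_b|Q^{\top}e_b|$, and both factors are at least $1$ for $P,Q\in\SL_d(\R)$. Hence $\sum_i\|PL_i^\eps Q\|_1$ attains a positive minimum on $\SL_d(\R)^2$. Denote it by $d\rho$. Clearly $\rho^d\ge H(L)$.

Let $P,Q$ give the minimum, and let $R_i,S_i$ now denote the positive parts of $M_i=PL_i^\eps Q$. If $Y$ is a symmetric matrix with $\tr Y=0$, then $e^{sY}\in\SL_d(\R)$ for all real $s$. Bounding the trace norm of a product by the product of the Hilbert--Schmidt norms, we get
\[
\|e^{sY}M_i\|_1=\|e^{sY}R_i^{1/2}\cdot R_i^{1/2}\|_1\le\tfrac12\tr(e^{2sY}R_i)+\tfrac12\tr R_i .
\]
By minimality, the matrix $R=\sum_iR_i$ satisfies $\tr(e^{2sY}R)\ge\tr R$ for all $s$, so $\tr(YR)=0$. As $Y$ was arbitrary, $R$ is a scalar matrix, and its trace is $d\rho$. Thus $\sum_iR_i=\rho\Id$. The same argument for the transposed matrices gives $\sum_iS_i=\rho\Id$.
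\end{proof}

\section{$L_1K+\dots+L_kK$ for compact sets}\label{sec:continuous}

Let $\gamma_t$ be the centred Gaussian measure on $\R^d$ with covariance $t\Id$, and let $D(X\|\gamma_t)$ be the relative entropy of the law of a random vector $X$ with respect to $\gamma_t$. By a \emph{drift} we mean a non-anticipating $\R^d$-valued functional $u_s(B)$, $0\le s\le t$, of a standard Brownian motion $B$ in $\R^d$. We use the following facts, see \cite{Follmer,Lehec}.

\begin{lemma}[F\"ollmer, Lehec]\label{lm:Follmer}
Fix $t>0$.

{\rm(i)} For every drift $u$, the vector $X=B_t+\int_0^tu_s\,ds$ satisfies
\[
D(X\|\gamma_t)\le\frac12\,\E\int_0^t|u_s|^2\,ds .
\]

{\rm(ii)} For every compact set $K$ of positive measure there is a drift for which $X$ is uniformly distributed on $K$ and equality holds in {\rm(i)}.
\end{lemma}

The drift in (ii) is $u_s=\nabla\log(f*\gamma_{t-s})(X_s)$, where $f$ is the density of the uniform distribution on $K$ with respect to $\gamma_t$ and $dX_s=dB_s+u_s\,ds$. This vector field is smooth for $s<t$, so the path of $B$ determines $X_s$, and $u$ is indeed a functional of $B$.

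For the application to finite sets we need an inequality for $k$ different sets $K_1,\dots,K_k$. Their indices are read modulo $k$.

\begin{lemma}\label{lm:balanced}
Let $(L_1,\dots,L_n)$ be a balanced tuple of any length, and let $K_1,\dots,K_k$ be compact sets of positive measure. Then
\[
\prod_{j=1}^k\mu\Bigl(\sum_{i=1}^nL_iK_{i+j}\Bigr)\ge\prod_{m=1}^k\mu(K_m).
\]
\end{lemma}

\begin{proof}
Fix $t>0$. Let $X_m$ be uniform on $K_m$, let $u^m$ be the drift given by Lemma \ref{lm:Follmer}(ii), and put $C_m=\E\int_0^tu_s^m(u_s^m)^{\top}ds$. Then $D(X_m\|\gamma_t)=\frac12\tr C_m$.

Take one Brownian motion $B$ and put $B^i=U_i^{\top}B$. Each $B^i$ is a standard Brownian motion, and
\[
\sum_iL_iB^i=\sum_iR_iB=B.
\]
Therefore
\[
Z_j:=\sum_iL_i\Bigl(B^i_t+\int_0^tu_s^{i+j}(B^i)\,ds\Bigr)=B_t+\int_0^t\sum_iL_iu_s^{i+j}(B^i)\,ds .
\]
The first expression shows that $Z_j$ lies in $M_j:=\sum_iL_iK_{i+j}$ almost surely. The second allows us to apply Lemma \ref{lm:Follmer}(i). Since $\sum_iR_i=\Id$, inequality \eqref{eq:CS} gives $|\sum_iL_iv_i|^2\le\sum_i\langle S_iv_i,v_i\rangle$, and hence
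\[
D(Z_j\|\gamma_t)\le\frac12\sum_i\tr(S_iC_{i+j}).
\]
We sum over $j$. For each $i$ the index $i+j$ takes every value modulo $k$ once, and $\sum_iS_i=\Id$. So
\begin{equation}\label{eq:relative}
\sum_jD(Z_j\|\gamma_t)\le\frac12\sum_m\tr C_m=\sum_mD(X_m\|\gamma_t).
\end{equation}
On the other hand,
\begin{align*}
D(Z_j\|\gamma_t)&\ge-\log\gamma_t(M_j)\ge\tfrac d2\log(2\pi t)-\log\mu(M_j),\\
D(X_m\|\gamma_t)&=\tfrac d2\log(2\pi t)-\log\mu(K_m)+\E|X_m|^2/(2t).
\end{align*}
Substitute these into \eqref{eq:relative} and let $t\to\infty$.
\end{proof}

\begin{proposition}\label{pr:cyclic}
For any real $d\times d$ matrices $L_1,\dots,L_k$ and compact sets $K_1,\dots,K_k\subset\R^d$ of positive measure,
\[
\prod_{j=1}^k\mu\Bigl(\sum_{i=1}^kL_iK_{i+j}\Bigr)\ge H(L)^k\prod_{m=1}^k\mu(K_m).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lm:balanced} to the balanced tuple of Lemma \ref{lm:scaling} and the sets $Q^{-1}K_m$. We get
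\[
\prod_{j=1}^k\mu\Bigl(\sum_{i=1}^{k+d^2}L^\eps_iK_{i+j}\Bigr)\ge\rho^{dk}\prod_m\mu(K_m)\ge H(L)^k\prod_m\mu(K_m).
\]
The $j$-th set on the left lies in the $O(\eps)$-neighbourhood of the compact set $\sum_{i\le k}L_iK_{i+j}$. It remains to let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:continuous}]
The lower bound is Proposition \ref{pr:cyclic} with all $K_m$ equal.

For the upper bound, note that replacing each $L_i$ by $PL_iQ$ and $K$ by $Q^{-1}K$ multiplies $\mu(L(K))/\mu(K)$ by $|\det PQ|$. So it is enough to find, for an arbitrary tuple $L$ and $\eps>0$, a convex body $K$ with
\begin{equation}\label{eq:upper}
\mu(L(K))\le\beta(d,k)(\sigma+\eps)^d\mu(K),\qquad\text{where }\sigma=\frac1d\sum_i\|L_i\|_1 .
\end{equation}
Put $R=\sum_iR_i$, $S_i'=S_i+\frac\eps k\Id$ and $S=\sum_iS_i'$. By the AM--GM inequality, $\det R\le\sigma^d$ and $\det S\le(\sigma+\eps)^d$. For a point $a$ of the simplex $\{a_i\ge0,\ \sum_ia_i=1\}$ consider the convex compact set
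\[
K_a=\{x\in\R^d:\ \langle S_i'x,x\rangle\le a_i\text{ for all }i\}.
\]
By \eqref{eq:CS}, every $z\in L(K_a)$ satisfies $\langle w,z\rangle\le|R^{1/2}w|$ for all $w$. Thus $L(K_a)$ lies in the image of the unit ball under $R^{1/2}$, and
\[
\mu(L(K_a))\le\omega_d\sqrt{\det R},
\]
where $\omega_d$ is the volume of the unit ball.

Now choose $a$ uniformly at random. For $b_1,\dots,b_k\ge0$, the probability that $a_i\ge b_i$ for all $i$ equals $(1-\sum_ib_i)_+^{k-1}$. Hence
\[
\E\,\mu(K_a)=\int_{\R^d}(1-\langle Sx,x\rangle)_+^{k-1}dx=\frac{d\,\omega_d}{\sqrt{\det S}}\int_0^1r^{d-1}(1-r^2)^{k-1}dr=\frac{\omega_d}{\beta(d,k)\sqrt{\det S}} .
\]
Some $K_a$ has at least this measure, and it satisfies \eqref{eq:upper}.
\end{proof}

\section{Sums of random elements of an abelian group}\label{sec:groups}

We write $\Ent$ for the Shannon entropy of a discrete random variable. Given homomorphisms $\T_1,\dots,\T_k$ and $x=(x_1,\dots,x_k)$, put
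\[
\Sigma_jx=\T_1x_{1+j}+\dots+\T_kx_{k+j},
\]
again with indices modulo $k$. The next lemma is an entropy form of \cite[Lemma 2.1]{Yan}, which rests on the Brascamp--Lieb inequality for finite groups \cite{Christ}. We include the proof, following those papers.

\begin{lemma}\label{lm:finite}
Let $\T_1,\dots,\T_k\colon\Gamma\to\Gamma'$ be homomorphisms of finite abelian groups such that $|\T(U)|\ge|U|$ for every subgroup $U\subset\Gamma$. If $X=(X_1,\dots,X_k)$ has independent coordinates with values in $\Gamma$, then
\[
\sum_j\Ent(\Sigma_jX)\ge\sum_i\Ent(X_i).
\]
\end{lemma}

\begin{proof}
Let $\delta(X)=\sum_i\Ent(X_i)-\sum_j\Ent(\Sigma_jX)$. By compactness, $\delta$ attains its maximum $\delta_0$ on product distributions. Among the maximizers choose $X$ with the largest entropy. Let $X'$ be an independent copy of $X$, and let $Y=X+X'$. The chain rule gives
\[
2\Ent(X_i)=\Ent(Y_i)+\Ent(X_i\mid Y),\qquad 2\Ent(\Sigma_jX)\ge\Ent(\Sigma_jY)+\Ent(\Sigma_jX\mid Y).
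\]
The $X_i$ remain independent given $Y$, so $2\delta_0\le\delta(Y)+\delta_0$. Thus $Y$ is a maximizer too, and the choice of $X$ forces $\Ent(X_i+X_i')=\Ent(X_i)$ for every $i$. This means that the law of $X_i$ is invariant under differences of points of its support, that is, $X_i$ is uniform on a coset of a subgroup $U_i$.

For the uniform distribution on a product of subgroups $U$ we have $\delta(U)=\log|U|-\sum_j\log|\Sigma_jU|$. Take $U=U_1\times\dots\times U_k$, and let $U'$ be its cyclic shift, so that $\delta(U')=\delta(U)=\delta_0$. We have $\Sigma_j(U+U')=\Sigma_jU+\Sigma_jU'$ and $\Sigma_j(U\cap U')\subset\Sigma_jU\cap\Sigma_jU'$, whence
\[
\delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U')=2\delta_0 .
\]
So $U+U'$ is a maximizer, and $U+U'=U$ by the choice of $X$. Therefore all $U_i$ coincide, and $\delta_0=k\log(|U_1|/|\T(U_1)|)\le0$.
\end{proof}

\section{A discrete inequality with a boundary term}\label{sec:boundary}

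In this section and the next, $\T_1=\Id,\T_2,\dots,\T_k$ are operators on a $\Q$-vector space $V$.

\begin{lemma}\label{lm:boundary}
Let $W\subset V$ be a minimal subspace. There is a finite set $E\subset W$, containing $0$ and depending only on the action of the $\T_i$ on $W$, such that
\[
|\T(B)+E|\ge\hgt(W)\,|B|
\]
for every finite set $B\subset V$. The same holds with $E$ replaced by any of its non-zero rational dilates.
\end{lemma}

\begin{proof}
The last assertion follows from the first by dilating $B$. Choose a lattice $\Lambda\subset W$ which has index $\Delta=\Delta(W)$ in $\Lambda'=\T(\Lambda)$. Let $\Pi,\Pi'\subset W\otimes\R$ be closed fundamental parallelepipeds of $\Lambda$ and $\Lambda'$, and normalize $\mu$ so that $\mu(\Pi)=1$ and $\mu(\Pi')=1/\Delta$. Take a finite set $E\subset\Lambda'$ with $0\in E$ and $\T(\Pi)\subset E+\Pi'$. For non-empty $B$ put $M=\T(B)+E$ and
\[
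f(x)=|B\cap(x+\Lambda)|,\qquad g(x)=|M\cap(x+\Lambda')|\qquad(x\in V).
\]

Let $x\in B^k$. Put $B_i=(B-x_i)\cap\Lambda$ and $K_i=B_i+\Pi$, so that $\mu(K_i)=f(x_i)$. We have
\[
\sum_i\T_iK_{i+j}\subset\sum_i\T_iB_{i+j}+E+\Pi'\subset\bigl((M-\Sigma_jx)\cap\Lambda'\bigr)+\Pi',
\]
and the last set has measure $g(\Sigma_jx)/\Delta$. By Proposition \ref{pr:cyclic},
\begin{equation}\label{eq:pointwise}
\prod_jg(\Sigma_jx)\ge\hgt(W)^k\prod_if(x_i).
\end{equation}

Let $X_1,\dots,X_k$ be independent and uniform on $B$, and let $Z=\sum_i\T_iX_i$. Every $\Sigma_jX$ has the same law as $Z$, so \eqref{eq:pointwise} gives
\[
\E\log g(Z)\ge\log\hgt(W)+\E\log f(X_1).
\]
Here $\E\log f(X_1)=\log|B|-\Ent(X_1\bmod\Lambda)$, and by Jensen's inequality $\E\log g(Z)\le\log|M|-\Ent(Z\bmod\Lambda')$. Hence the lemma will follow from
\begin{equation}\label{eq:entropy}
\Ent(Z\bmod\Lambda')\ge\Ent(X_1\bmod\Lambda).
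\end{equation}

Choose a positive integer $q$ with $(B-B)\cap W\subset q^{-1}\Lambda$. The $\T_i$ induce homomorphisms from $\Gamma=q^{-1}\Lambda/\Lambda$ to $\Gamma'=q^{-1}\Lambda'/\Lambda'$. For a subgroup $U=\Lambda_1/\Lambda$ of $\Gamma$, the minimality of $\Delta$ gives
\[
|\T(U)|=[\T(\Lambda_1):\Lambda']=\frac{[\T(\Lambda_1):\Lambda_1]}{\Delta}\,|U|\ge|U| ,
\]
so Lemma \ref{lm:finite} applies. Let a bar denote reduction modulo $W$. Given $\bar X=(\bar X_1,\dots,\bar X_k)$, the variables $X_i\bmod\Lambda$ are independent and each takes values in a translate of $\Gamma$. We apply Lemma \ref{lm:finite} to them and average over $\bar X$. By cyclic symmetry the $k$ terms on each side become equal, and we obtain
\[
\Ent(Z\bmod\Lambda'\mid\bar X)\ge\Ent(X_1\bmod\Lambda\mid\bar X_1).
\]
The variable $\bar Z$ is a function of $\bar X$. It is also the sum of $\bar X_1$ and an independent variable, so $\Ent(\bar Z)\ge\Ent(\bar X_1)$. Therefore
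\begin{align*}
\Ent(Z\bmod\Lambda')&=\Ent(\bar Z)+\Ent(Z\bmod\Lambda'\mid\bar Z)\\
&\ge\Ent(\bar X_1)+\Ent(X_1\bmod\Lambda\mid\bar X_1)=\Ent(X_1\bmod\Lambda),
\end{align*}
which is \eqref{eq:entropy}.
\end{proof}

\section{Freiman's theorem and invariant subspaces}\label{sec:freiman}

It remains to find a suitable subspace $W$ and to remove the set $E$. We use the following standard results on non-empty finite subsets of a torsion-free abelian group. The first three can be found in \cite{TV}.
\begin{itemize}
\item \emph{Pl\"unnecke's inequality and Ruzsa's covering lemma.} If $|A+Y|\le C|A|$, then $|Y+Y|\le C^2|A|$, and $Y$ is covered by at most $C$ translates of $A-A$.
\item \emph{Freiman's theorem.} If $|A+A|\le C|A|$, then $A$ lies in a proper generalized arithmetic progression of rank $O_C(1)$ and size $O_C(|A|)$.
\item \emph{Rank reduction.} A progression $P$ of rank $r$ which is not proper lies in a proper progression of smaller rank and of size $O_r(|P|)$.
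\item \emph{Petridis' lemma} \cite{Petridis}. If $A'$ minimizes $|A'+Y|/|A'|$ among the non-empty subsets of $A$, then $|A'+Y+C|\le\frac{|A'+Y|}{|A'|}|A'+C|$ for every finite set $C$.
\end{itemize}

\begin{lemma}\label{lm:subspace}
Let $\T_2$ be injective, and let $A_n\subset V$ be finite sets with $|A_n|\to\infty$ and $|\T(A_n)|=O(|A_n|)$. After passing to a subsequence, we can find
\begin{itemize}
\item a non-zero subspace $W_0$ of some $\Q^d$, and operators $\tau_1=\Id,\tau_2,\dots,\tau_k$ on $W_0$ without a non-trivial common invariant subspace,
\item injective linear maps $\phi_n\colon W_0\to V$ with $\T_i\phi_n=\phi_n\tau_i$ for all $i$,
\item a constant $C_*$,
\end{itemize}
such that, for each finite $C\subset W_0\cap\Z^d$, we have $|A_n+\phi_n(C)|\le C_*|A_n|$ for all large $n$.
\end{lemma}

\begin{proof}
We mostly omit the index $n$. Since $|A+\T_2A|=O(|A|)$, we have $|A+A|=|\T_2A+\T_2A|=O(|A|)$. By Freiman's theorem, $A$ lies in a translate of a set
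\[
P=\{\phi(c):\ c\in\Z^r,\ \|c\|\le1\},\qquad\|c\|=\max_l|c_l|/N_l,
\]
where $\phi\colon\Q^r\to V$ is linear, $N_1\ge\dots\ge N_r$ are positive integers, $r=O(1)$ and $N_1\cdots N_r=O(|A|)$. Take the least $r$ for which this is possible along a subsequence, and pass to that subsequence. By rank reduction, for each fixed $t$ the map $\phi$ is injective on $\{c\in\Z^r:\|c\|\le t\}$ when $n$ is large. Note that $N_1\to\infty$. We may assume that all ratios $N_l/N_1$ converge, and that the limit is positive exactly for $l\le d$.

The sets $P$ and $\T_iA$ are covered by $O(1)$ translates of $A-A$. Hence $\T_iP$ is covered by $O(1)$ translates of $A+A-A-A\subset P+P+P+P$. So there is an integer $F$, independent of $n$, with the following property:
\begin{equation}\label{eq:pigeon}
\text{among any $F+1$ points of $\T_iP$, two differ by $\phi(c)$ with $c\in\Z^r$, $\|c\|\le8$.}
\end{equation}

Fix $i\ge2$ and $j\le d$, and put $v=\T_i\phi(e_j)$. Applying \eqref{eq:pigeon} to $0,v,\dots,Fv$, we get $qv=\phi(c)$ with $1\le q\le F$ and $\|c\|\le8$. We claim that $\|c\|\le17F^2/N_j$ for large $n$. We may suppose $c\ne0$. Put $s=\lceil9/\|c\|\rceil$, so that $9\le\|sc\|\le17$. If $Fsq\le N_j$, then \eqref{eq:pigeon} applies to the points $msqv$, $0\le m\le F$. It gives $\phi(msc)=\phi(c')$ for some $1\le m\le F$ and $\|c'\|\le8$. As $9\le\|msc\|\le17F$, this contradicts the injectivity of $\phi$. So $s>N_j/F^2$, and the claim follows.

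Thus $|c_l|\le17F^2N_l/N_j$. These integers are bounded, and they vanish for $l>d$ when $n$ is large. Along a subsequence, therefore, there are fixed operators $\tau_1=\Id,\tau_2,\dots,\tau_k$ on $\Q^d\subset\Q^r$ such that $\T_i\phi=\phi\tau_i$ on $\Q^d$. Let $W_0\subset\Q^d$ be a non-zero common invariant subspace of least dimension. For large $n$, the map $\phi$ does not vanish at a fixed non-zero integer point of $W_0$. Its kernel in $W_0$ is invariant, so it is zero.

Finally, a fixed finite set $C\subset W_0\cap\Z^d$ satisfies $\phi(C)\subset P$ for large $n$. Then $|A+\phi(C)|\le|P+P|=O(|A|)$, with a constant that does not depend on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:discrete}]
Suppose that $|A_n|\to\infty$ and $\kappa_n:=|\T(A_n)|/|A_n|\to\kappa<\infty$. Apply Lemma \ref{lm:subspace}. The subspaces $\phi_n(W_0)$ are minimal and have a common height $h$. For the lower bound we must show that $\kappa\ge h$.

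There is one finite set $E\subset W_0$ such that $\phi_n(E)$ satisfies the conclusion of Lemma \ref{lm:boundary} for every $n$. Fix a positive integer $J$ and define
\[
C_0=\{0\},\qquad C_{j+1}=\tau_1C_j+\dots+\tau_kC_j+E .
\]
These sets increase with $j$. After dilating $E$ we may assume that $C_J\subset\Z^d$.

Let $n$ be large, and omit it from $A_n$ and $\phi_n$. Put $Y=\T_2A+\dots+\T_kA$ and take $A'\subset A$ as in Petridis' lemma. Then $\kappa_n|A'|\ge|A'+Y|\ge|\T_2A|=|A|$, so $|A'+\phi(C_J)|\le C_*\kappa_n|A'|$. Hence for some $j<J$
\[
|A'+\phi(C_{j+1})|\le(C_*\kappa_n)^{1/J}|A'+\phi(C_j)| .
\]
The set $B=A'+\phi(C_j)$ satisfies $\T(B)+\phi(E)\subset A'+Y+\phi(C_{j+1})$. By Lemma \ref{lm:boundary} and Petridis' lemma,
\[
h|B|\le|A'+Y+\phi(C_{j+1})|\le\kappa_n|A'+\phi(C_{j+1})|\le\kappa_n(C_*\kappa_n)^{1/J}|B| .
\]
Letting first $n$ and then $J$ tend to infinity, we get $h\le\kappa$.

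For the upper bound we take lattice points in a dilated convex body, as in \cite{KP}. Let $W$ be minimal of dimension $d$, let $\Lambda,\Lambda'$ and $\mu$ be as in the proof of Lemma \ref{lm:boundary}, and let $K\subset W\otimes\R$ be a convex body. As $t\to\infty$, the set $A_t=\Lambda\cap tK$ has $(1+o(1))t^d\mu(K)$ elements. The set $\T(A_t)$ lies in $\Lambda'\cap t\T(K)$, which has $(\Delta(W)+o(1))t^d\mu(\T(K))$ elements. Removing $o(t^d)$ points from a suitable $A_t$ gives a set of any prescribed large size. Therefore
\[
\limsup_{N\to\infty}\frac{m(N)}N\le\Delta(W)\,\frac{\mu(\T(K))}{\mu(K)} .
\]
By Theorem \ref{th:continuous}, the infimum of the right-hand side over $K$ is at most $\beta(d,k)\hgt(W)$. If the operators commute, this infimum equals $\hgt(W)$ by Proposition \ref{pr:properties}(iii) below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Bukh}]
Let $L_1$ and $L_2$ be non-singular, and apply Theorem \ref{th:discrete} to $V=\Q^d$ and $\T_i=L_1^{-1}L_i$. By irreducibility, $V$ is the only minimal subspace. By \eqref{eq:H}, we have $H(\T)=H(L)/|\det L_1|$.

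If $\Lambda=Q\Z^d$ and $L(\Lambda)=P^{-1}\Z^d$, then all $PL_iQ$ are integral, and so $[\T(\Lambda):\Lambda]=|\det L_1|\cdot|\det PQ|\ge|\det L_1|$ by coprimality. Equality holds for $\Lambda=\Z^d$, because $L(\Z^d)\subset\Z^d$. Thus $\hgt(V)=H(L)$. Every finite subset of $\Q^d$ has a dilate in $\Z^d$, so both assertions follow.
\end{proof}

\begin{remark}
Let $V=\mathbb C$ and $\T=(1,\lambda)$, where $\lambda\ne0$ is algebraic of degree $d$ and its primitive minimal polynomial has leading coefficient $a>0$. The minimal subspaces are the multiples of $\Q(\lambda)$. Computing $\det(x-\lambda)$ in bases of $\Lambda$ and $\Lambda+\lambda\Lambda$ shows that $a$ divides $[\Lambda+\lambda\Lambda:\Lambda]$. The index equals $a$ for the lattice spanned by $1,\lambda,\dots,\lambda^{d-2},a\lambda^{d-1}$. So the height is $a\prod_j(1+|\lambda_j|)$, the product being over the conjugates of $\lambda$. This gives another proof of the Krachun--Petrov conjecture, first proved in \cite{CL2}.
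\end{remark}

\section{The constant $H(L)$ and its sharpness}\label{sec:constant}

Let $L^{\oplus N}$ denote the tuple of operators $L_i\oplus\dots\oplus L_i$ on $(\R^d)^N$.

\begin{proposition}\label{pr:properties}
Let $L$ be a tuple of real $d\times d$ matrices.

{\rm(i)} We have $H(L)\ge(\sum_i|\det L_i|^{1/d})^d$, with equality if every $L_i$ is a multiple of an orthogonal matrix.

{\rm(ii)} If the $L_i$ are block upper triangular with diagonal blocks $L_i'$ and $L_i''$, then $H(L)=H(L')H(L'')$.

{\rm(iii)} If the $L_i$ commute and have joint eigenvalues $(\lambda_{1j},\dots,\lambda_{kj})$, $1\le j\le d$, then $c(L)=H(L)=\prod_j\sum_i|\lambda_{ij}|$, and convex sets approach this value.

{\rm(iv)} We have $H(L)=\lim_{N\to\infty}c(L^{\oplus N})^{1/N}$. If $L$ is balanced, then $H(L)=1$.
\end{proposition}

\begin{proof}
(i) By the AM--GM inequality, $\|M\|_1\ge d|\det M|^{1/d}$ for every matrix $M$. For the case of equality take $P=Q=\Id$.

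(ii) Let the blocks have sizes $d'$ and $d''$. Orthogonal factors do not change the trace norm, so in \eqref{eq:H} we may take $P$ and $Q$ upper triangular, with diagonal blocks $P',P''$ and $Q',Q''$. Put
\[
x'=\frac1{d'}\sum_i\|P'L_i'Q'\|_1,\qquad x''=\frac1{d''}\sum_i\|P''L_i''Q''\|_1 .
\]
The trace norm of a matrix is at least the sum of the trace norms of its diagonal blocks. Hence
\[
\Bigl(\frac1d\sum_i\|PL_iQ\|_1\Bigr)^d\ge\Bigl(\frac{d'x'+d''x''}d\Bigr)^d\ge(x')^{d'}(x'')^{d''}\ge H(L')H(L'')|\det PQ| .
\]
Conversely, take block diagonal $P$ and $Q$ whose blocks are nearly optimal for $L'$ and $L''$. Replacing $(P',Q')$ by $(sP',s^{-1}Q')$ and letting $s\to0$ makes the first inequality an equality in the limit. Rescaling $P'$ so that $x'=x''$ makes the second one an equality. If $x'=0$ or $x''=0$, then rescaling the corresponding block shows that $H(L)=0$.

(iii) Commuting real matrices have a common block triangular form with blocks of size one or two, on which they act as multiplications by real or complex numbers. The formula for $H(L)$ follows from (i) and (ii). For the block diagonal part of $L$, a product of segments and discs attains this value. The block diagonal part is a limit of tuples conjugate to $L$, so linear images of that product approach the value for $L$. This is the sharpness argument of \cite{KP}.

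(iv) By (ii), we have $H(L^{\oplus N})=H(L)^N$. Since $\beta(dN,k)^{1/N}\to1$, the limit formula follows from Theorem \ref{th:continuous}. If $L$ is balanced, then so is $L^{\oplus N}$, and Lemma \ref{lm:balanced} gives $c(L^{\oplus N})\ge1$. Hence $H(L)\ge1$, and the choice $P=Q=\Id$ gives $H(L)\le1$.
\end{proof}

For the matrices \eqref{eq:shears} we have $R_i=(L_iL_i^{\top}+\Id)/\sqrt{m^2+4}$ for $i=2,3$, and similarly for $S_i$. Thus $\sum_iR_i=\sum_iS_i=(1+\sqrt{m^2+4})\Id$, and (iv) gives the value stated in the introduction.

By (iv), $H$ is the largest lower bound for $c$ that is multiplicative under direct sums. We now show that the factor $\beta(d,3)$ in Theorem \ref{th:continuous} cannot be replaced by $o(\sqrt d)$.

\begin{proposition}\label{pr:gap}
Let $u_1,u_2,u_3\in\R^2$ be unit vectors with sum zero, and let $L_i=\frac23u_iu_i^{\top}$. Then $H(L^{\oplus N})=1$, while $c(L^{\oplus N})\ge c_0\sqrt N$ for all $N\ge3$ and an absolute constant $c_0>0$.
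\end{proposition}

\begin{proof}
The $L_i$ are positive semidefinite with sum $\Id$, so the tuple $L^{\oplus N}$ is balanced. Regard $(\R^2)^N$ as the space of $2\times N$ matrices $X$. For a compact set $K$ of positive measure put $B_i=\{u_i^{\top}X:X\in K\}\subset\R^N$, and define $r_i$ by $\mu(B_i)=\omega_Nr_i^N$.

Barthe's inequality \cite{Barthe} states that if orthogonal projections $\pi_i$ and weights $c_i>0$ satisfy $\sum_ic_i\pi_i=\Id$, then $\mu(\sum_ic_iY_i)\ge\prod_i\mu(Y_i)^{c_i}$ for compact sets $Y_i$ in the ranges of the $\pi_i$, each measured in its own subspace. Here it gives
\begin{equation}\label{eq:Barthe}
\mu(L^{\oplus N}(K))\ge\prod_i\mu(B_i)^{2/3}=\frac{\pi^N(r_1r_2r_3)^{2N/3}}{\Gamma(N/2+1)^2}.
\end{equation}

The three vectors $u_i^{\top}X$ have sum zero. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, the measure of $\{X:u_i^{\top}X\in B_i\text{ for all }i\}$ does not decrease when the $B_i$ are replaced by centred balls of the same measures. So $\mu(K)$ is at most the measure of the set where $s_i:=|u_i^{\top}X|^2\le r_i^2$ for all $i$.

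The $s_i$ are linear coordinates of the symmetric matrix $G=XX^{\top}$. The image of Lebesgue measure under $X\mapsto G$ has density
\[
\frac{\pi^{N-1/2}}{\Gamma(N/2)\Gamma((N-1)/2)}(\det G)^{(N-3)/2}
\]
on positive definite matrices, see \cite[Section 2.1]{Muirhead}. The triangle with sides $u_i^{\top}X$ has area $\frac{\sqrt3}4\sqrt{\det G}$. The cube of this area equals $\frac18s_1s_2s_3$ times the product of the sines of the angles, and that product is at most $(\sqrt3/2)^3$. Hence $\det G\le(s_1s_2s_3)^{2/3}$. With an absolute constant $C$ we get
\[
\mu(K)\le\frac{C\pi^N}{\Gamma(N/2)\Gamma((N-1)/2)}\prod_i\int_0^{r_i^2}s^{N/3-1}ds=\frac{27C\pi^N(r_1r_2r_3)^{2N/3}}{N^3\,\Gamma(N/2)\Gamma((N-1)/2)} .
\]
Compare this with \eqref{eq:Barthe}, and use that $\Gamma(N/2+1)^2=O(N^{5/2})\,\Gamma(N/2)\Gamma((N-1)/2)$.
\end{proof}

\begin{remark}
Product sets show that $c(L^{\oplus N})\le c(L)^N$. So $c(L)>1$ in this example, although $c(L^{\oplus N})^{1/N}\to1$. Hence, for three operators, the exact constant is not a product over irreducible components, as it is for two operators by \eqref{eq:KP}.
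\end{remark}

We do not know the smallest power of $d$ that can replace $\beta(d,k)$. For $k=3$ it lies between $1/2$ and $2$. Theorem \ref{th:continuous} shows that non-convex sets improve on convex ones by a factor of at most $\beta(d,k)$, and we expect that they give no improvement at all.

\begin{conjecture}
For every tuple $L$ of real $d\times d$ matrices, $c(L)$ is the infimum of $\mu(L(K))/\mu(K)$ over convex bodies $K\subset\R^d$.
\end{conjecture}

\end{document}
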